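# The Consistency Threshold of Random Logic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fixed body length model of Zhao and Lin is the counterpart of random $k$-SAT in answer set programming. Its phase transition has been studied experimentally since 2003, while mathematical results on random normal programs have concerned rules with one body literal. We determine the transition for every rule length $k\ge 3$. Above an explicit density, about $8.004$ for $k=3$, a stable model exists with exponentially small probability. Below it, the probability converges to a limit that we identify and that is positive except at one further density. The limit jumps at the threshold for $k=3$ and vanishes continuously for $k\ge4$. The threshold is caused by unfounded sets: supported models exist with limiting probability arbitrarily close to one at large densities.

## Introduction

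A basic question about random instances of a search problem is at which density solutions cease to exist. For Answer Set Programming (ASP), Zhao and Lin (2003) raised this question for programs with $n$ atoms and $cn$ random rules, each having a head and $k-1$ body literals. They studied it experimentally, and their programs have since served as solver benchmarks.

The subsequent theory treats other classes. Namasivayam and Truszczyński (2009) study rules with one body literal. For rules with one negative body literal, Wang, Wen and Mu (2015) find the limit of the expected number of stable models and estimate the probability of consistency under an independence assumption. Wen et al. (2016) prove a phase transition for such rules in a model of quadratic size. Amendola, Ricca and Truszczyński (2020) obtain bounds for disjunctive programs translated from random quantified formulas. To our knowledge, neither a threshold nor a limiting probability has been established in the model of Zhao and Lin for any $k\ge3$.

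Consistency is not monotone in the set of rules, and it depends on positive recursion. To see this, consider the program

$$a_1\leftarrow a_2,\ \mathit{not}\ a_4\qquad a_2\leftarrow a_1,\ \mathit{not}\ a_4\qquad a_3\leftarrow \mathit{not}\ a_1,\ \mathit{not}\ a_3 \tag{1}$$

Its only supported model is $\{a_1,a_2\}$. This model is not stable, because its atoms only support each other. Adding $a_1\leftarrow \mathit{not}\ a_3,\ \mathit{not}\ a_4$ makes it stable.

In this paper, we show that consistency is governed by two densities $c_0<c_*$.

| $k$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $c_0$ | 1.430 | 1.636 | 2.311 | 3.579 |
| $c_*$ | 8.004 | 4.952 | 5.718 | 8.293 |

The limiting probability of consistency falls from one to zero as $c$ goes from $0$ to $c_0$. It is positive again between $c_0$ and $c_*$, and it is zero beyond $c_*$. We give its value at every density, with the sole exception of $c=c_*$ for $k=3$.

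Supported models are fixed points of a Boolean network, and we use ideas from that area. The distance recursion is in the style of Derrida and Pomeau (1986), and the counting by types follows Samuelsson and Troein (2003). The closest work is by Marcus et al. (2026), who compute two moments of the number of fixed points of sparse networks and describe their clusters. They obtain the full distribution in the frozen phase and leave the distribution of the number of clusters in the other phase open. Foundedness does not arise in their setting. Our treatment of it is related to propagation in random hypergraphs (Darling and Norris 2005) and random Horn formulas (Moore et al. 2007). We also use planting (Achlioptas and Coja-Oghlan 2008), recursive tree processes (Aldous and Bandyopadhyay 2005), and conditioning on short cycles (Robinson and Wormald 1994; Janson 1995).

## Random programs and their thresholds

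Fix $k\ge3$ and $c>0$, and put $r=k-1$. The atoms are $V=\{1,\dots,n\}$. A *rule* has the form $b\leftarrow l_1,\dots,l_r$, where the $l_i$ are literals $a$ or $\mathit{not}\ a$ over distinct atoms. The $r$ body positions are its *slots*.

A rule *fires* in $T\subseteq V$ if all its body literals are true in $T$. The set $T$ is a *supported model* if it equals the set of heads of the rules that fire in $T$. It is *stable* if it is the least model of the reduct, which drops the rules with a false negative literal and then all remaining negative literals (Gelfond and Lifschitz 1988). Stable models are supported. A program is *consistent* if it has a stable model.

**Definition 1 (Random program).** The program $\Pi$ consists of $m=\lfloor cn\rfloor$ independent rules. Each has a uniform head and, independently, a uniform list of $r$ distinct body atoms, each negated independently with probability $1/2$.

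Repeated rules occur with probability $O(m^2/n^k)=o(1)$, so excluding them changes no limiting probability.

For a supported model $T$ and a set $X\subseteq V$, define

$$\Gamma(X)=\{b\in T\mid \text{every rule with head $b$ that fires in $T$ has a body atom in } X\}.$$

For $X\subseteq T$, these atoms lose their support when positive literals are evaluated in $T\setminus X$ and negative ones in $T$. The following is the usual characterization by unfounded sets (Saccà and Zaniolo 1990).

**Observation 1.** *For a supported model $T$, the following are equivalent:*

1. *$T$ is not stable;*
2. *$X=\Gamma(X)$ for some $X\ne\emptyset$;*
3. *$X\subseteq\Gamma(X)$ for some $X\neq\emptyset$.*

Indeed, the atoms of $T$ outside the least model of the reduct form a fixed point of $\Gamma$. Conversely, $X\subseteq\Gamma(X)$ makes $T\setminus X$ a model of the reduct.

Our results depend on three parameters:

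$$\lambda=\frac{c}{2^r},\qquad \rho=2r\lambda e^{-\lambda},\qquad \Theta=\sup_{0\le s<1}\frac{e^{-\lambda s^r}-e^{-\lambda}}{1-s}.$$

Intuitively, $\lambda$ is the mean number of firing rules per atom, and $\rho$ is the mean number of atoms affected by changing one truth value. The number $\Theta$ is the largest factor by which $\Gamma$ expands a typical set. Let $c_0$ be the smaller of the two densities with $\rho=1$.

**Proposition 1.** *There is $c_*>c_0$ such that $\Theta<1$ for $c<c_*$ and $\Theta>1$ for $c>c_*$. We have $1<\rho<2$ for $c_0<c<c_*$. Moreover:*

1. *For $k\ge4$, $c_*$ is the smaller density with $\rho=2$.*
2. *For $k=3$, $c_*=e^{2u}/u$, where $u$ is the unique solution in $(0,1/2)$ of*
$$(1+2u)e^{-u}=1+\exp\!\big(-e^{2u}/(4u)\big).$$
*In this case, $1<\rho<2$ also holds at $c_*$.*

**Theorem 1 (Threshold).** *As $n\to\infty$, the following hold.*

1. *If $c<c_*$, the expected number of stable models tends to $1-\rho/2$. The probability of consistency tends to a limit $p(c)$, which is positive iff $c\ne c_0$.*
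2. *If $c>c_*$, the probability of consistency is $e^{-\Omega(n)}$.*
3. *If $c=c_*$ and $k\ge4$, the probability of consistency tends to zero.*

The value of $p(c)$ is given in Theorem 2. To describe it, we first look at supported models that are close to each other.

## Cycles and canonical models

A slot holding a literal over $a$, in a rule with head $b$, is an *arc* from $a$ to $b$. It carries the sign of the literal. Cycles are directed and may have length one. The *root* of a cycle is its least atom.

**Definition 2 (Sensitivity).** An arc into $b$ is *sensitive* in $T$ if the other literals of its rule are true in $T$ and no other rule with head $b$ fires in $T$. A cycle is sensitive if all its arcs are. The *wake* of a sensitive cycle consists of the atoms reachable from it along sensitive arcs, including its own. A *vicious circle* is a sensitive cycle whose arcs are positive and whose atoms are true.

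For instance, $a_1$ and $a_2$ form a vicious circle in the supported model of (1). Now take

$$a_1\leftarrow \mathit{not}\ a_2,\ \mathit{not}\ a_4\qquad a_2\leftarrow \mathit{not}\ a_1,\ \mathit{not}\ a_4\qquad a_3\leftarrow a_1,\ \mathit{not}\ a_4$$

The cycle through $a_1$ and $a_2$ is sensitive in $\{a_1,a_3\}$ and has wake $\{a_1,a_2,a_3\}$. Flipping the values on this wake gives the other stable model, $\{a_2\}$. The next definition selects the latter.

**Definition 3 (Canonical model).** Let $L\ge1$. A cycle is *bad* in a supported model $T$ if

1. it is a vicious circle of length at most $L$, or
2. it is sensitive, its wake has at most $L$ atoms, and its root is true.

A supported model without bad cycles is *$L$-canonical*.

We call a program *$L$-sparse* if no set of at most $2L+1$ atoms spans more arcs than it has atoms.

**Proposition 2.** *A stable model has no vicious circle. In an $L$-sparse program, moreover:*

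1. *A supported model is stable if it has no vicious circle of length at most $L$ and no set $X=\Gamma(X)$ with $|X|>L$.*
2. *If there is a stable model, there is an $L$-canonical model.*
3. *Distinct $L$-canonical models differ on more than $L$ atoms.*

## Cycles as random weights

We now describe the limit of the short cycles of $\Pi$ and their effect on the number of canonical models.

A *rule tree* is generated from a root atom by giving every atom $\mathrm{Poisson}(c)$ rules with that head, fresh body atoms and fair signs. Make the atoms at depth $h$ true independently with probability $1-e^{-\lambda}$, and evaluate the rules towards the root. Let $Y^{(h)}$ be the conditional probability, given the tree, that the root is true. An atom is true with unconditional probability $1-e^{-\lambda}$ after one step of evaluation. Hence $Y^{(h)}$ is a bounded martingale, and we call its limit $Y$.

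Take independent copies $Y_i$ of $Y$, and let $\tilde Y_i$ be $Y_i$ or $1-Y_i$ according to independent fair coins. Put

$$U=(1-Y_0)\,\tilde Y_1\cdots\tilde Y_{r-1},\qquad \rho_j=cr\,\mathbb E[U^j].$$

Then $\rho=\rho_1\ge\rho_2\ge\cdots$. Two conditionally independent evaluations of one tree are governed by the map

$$g(\delta)=2e^{-\lambda}-2e^{-2\lambda+\lambda(1-\delta)^r}.$$

**Proposition 3.** *If $\rho>1$, then $g$ has a unique fixed point $\delta_*$ in $(0,1]$. It satisfies $2\,\mathbb E[Y(1-Y)]=\delta_*$ and $\rho_2=g'(\delta_*)<1$.*

**Definition 4 (Cycle process).** The Poisson process $\xi$ contains, for each $\ell\ge1$, a Poisson number with mean $(cr)^\ell/\ell$ of independent programs built as follows.

1. Start with $\ell$ rules forming a cycle $C$ with a designated root.
2. Every atom reachable from $C$ occurs in the bodies of $\mathrm{Poisson}(cr)$ further rules with fresh heads.
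3. Every atom is the head of $\mathrm{Poisson}(c)$ further rules.

All remaining slots hold fresh atoms. Signs and slot positions are uniform. We write $\nu$ for the intensity measure of $\xi$.

A *side atom* is one that is not reachable from $C$ but has an arc into a reachable atom. Each side atom $a$ is the root of its own rule tree, with value $Y_a$. Make the side atoms true independently with these probabilities. This determines which arcs between reachable atoms are sensitive.

Given the program, let $P_C$ be the probability that $C$ is sensitive. Let $Q_C$ be the probability that it is sensitive with a finite wake, and $Q_{C,L}$ the same for a wake of at most $L$ atoms. Distinct arcs use disjoint side atoms. So $P_C$ is a product of $\ell$ independent copies of $U$ and is independent of the signs on $C$.

Averaged over the program, the wake of a sensitive cycle is a $\mathrm{Poisson}(\rho)$ branching process with $\ell$ ancestors. Let $q_{\ell,L}$ be the probability that its total size is at most $L$. Then $q_{\ell,L}\uparrow q^\ell$ as $L\to\infty$, where $q$ is the extinction probability for one ancestor. Recall that $q=1$ for $\rho\le1$ and that $\rho q<1$ for $\rho\neq1$.

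We give each cycle two weights.

| Negative arcs on $C$ | $z(C)$ | $w(C)$ |
|---|---|---|
| an odd number | $1-P_C$ | $1-P_C$ |
| none | $1+P_C$ | $1$ |
| a positive even number | $1+P_C$ | $1+P_C-Q_C$ |

Let $w_L$ be defined like $w$, with $Q_{C,L}$ in place of $Q_C$. A cycle that is not sensitive has exactly one supported valuation. A sensitive one has none if it is odd and two if it is even. Thus $z(C)$ is the conditional mean number of supported valuations. For $|C|\le L$, the weight $w_L(C)$ counts those in which $C$ is not bad. Put

$$Z_L=\prod_{|C|\le L}z(C),\qquad W_L=\prod_{|C|\le L}w_L(C).$$

**Proposition 4.** *For every $c$ and every integer $t\ge1$,*

$$\mathbb E Z_L^t=\exp\sum_{\ell\le L}\ \sum_{j\ge2\text{ even}}\binom tj\frac{\rho_j^\ell}{\ell}, \tag{2}$$

$$\mathbb E W_L=\exp\Big(-\sum_{\ell\le L}\frac{\rho^\ell}{\ell}\big(2^{-\ell}+(\tfrac12-2^{-\ell})\,q_{\ell,L}\big)\Big). \tag{3}$$

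*If $1<\rho<2$, then $W=\lim_{L}\prod_{|C|\le L}w(C)$ exists almost surely, and $\mathbb E|W_L-W|^t\to0$ for all $t$. Its mean is*

$$\omega=\frac{(2-\rho)\sqrt{1-\rho q}}{2-\rho q}.$$

**Theorem 2 (Probability of consistency).**

$$p(c)=\begin{cases}\sqrt{1-\rho}&\text{if } c\le c_0,\\[2pt] 1-\mathbb E\,e^{-W}&\text{if } c_0<c<c_*.\end{cases}$$

**Corollary 1.** *For $c_0<c<c_*$,*

$$\frac{\omega^2}{\omega+(1-\rho_2)^{-1}}\ \le\ p(c)\ \le\ 1-e^{-\omega}.$$

*As $c\uparrow c_*$, the value $p(c)$ stays bounded away from zero for $k=3$ and tends to zero for $k\ge4$.*

## Supported models as planted solutions

A tuple $\mathbf T=(T_1,\dots,T_t)$ of sets of atoms is *far* if any two of its members differ on more than $n^{3/4}$ atoms. Let $M_t$ be the expected number of far $t$-tuples of supported models of $\Pi$.

**Proposition 5.** *We have $M_1=1$. If $\rho<1$, then $M_2\to0$. If $\rho>1$, then*

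$$M_t\to\prod_{j\ge2\text{ even}}(1-\rho_j)^{-\binom tj}.$$

This product is the limit of (2) as $L\to\infty$. In this sense, short cycles account for all correlation between distant models.

Call $t$ *admissible* if $t=1$, or if $t\ge2$ and $\rho>1$. For such $t$, the *planted distribution* $\mathbb P_t$ gives probability $\mathbb P(\Pi)/M_t$ to each pair $(\Pi,\mathbf T)$ in which $\mathbf T$ is a far tuple of supported models of $\Pi$. Since $M_1=1$, any property of supported models satisfies

$$\mathbb E[\text{number of supported models with the property}]=\mathbb P_1(T_1\text{ has the property}). \tag{4}$$

For a cycle $C$, let $B_h$ be the set of atoms reachable from $C$ by at most $h$ arcs. An atom is *inner* if it reaches $B_h$ by fewer than $h$ arcs. The *$h$-surrounding* of $C$ consists of the rules with inner heads, with $C$ and its root marked. Its other atoms are *leaves*. Let $\xi_h(\Pi)$ be the multiset of isomorphism types of $h$-surroundings of cycles of length at most $h$. Define $\xi_h$ in the same way from $\xi$.

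**Proposition 6 (Local limit).** *Fix $L\ge h\ge1$, a bounded function $\varphi$ and an admissible $t$. Under both $\mathbb P$ and $\mathbb P_t$, the program is $L$-sparse with probability $1-o(1)$. Moreover:*

1. *$\mathbb E\,\varphi(\xi_h(\Pi))\to\mathbb E\,\varphi(\xi_h)$.*
2. *$\mathbb E_t[\varphi(\xi_h(\Pi))\,\mathbf 1\{\text{all }T_i\text{ are $L$-canonical}\}]\to\mathbb E[\varphi(\xi_h)W_L^t]\,/\,\mathbb E Z_L^t$.*
3. *$\mathbb P_1(\text{no vicious circle of length}\le L)\to\exp\big(-\sum_{\ell\le L}(\rho/2)^\ell/\ell\big)$.*

Two global facts remain. A supported model is *$L$-isolated* if no supported model differs from it on $d$ atoms with $L<d\le n^{3/4}$.

**Proposition 7 (Isolation).** *If $\rho\ne1$ and $t$ is admissible, then*

$$\lim_{L\to\infty}\limsup_{n\to\infty}\mathbb P_t(\text{some }T_i\text{ is not $L$-isolated})=0.$$

**Proposition 8 (Foundedness).** *If $\Theta<1$, then*

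$$\lim_{L\to\infty}\limsup_{n\to\infty}\mathbb P_1\big(X=\Gamma(X)\text{ for some $X$ with }|X|>L\big)=0.$$

*If $\Theta>1$, then $\mathbb P_1(T_1\text{ is stable})=e^{-\Omega(n)}$.*

The last result confirms that inconsistency at large densities is due to foundedness.

**Proposition 9.** *If $\rho<1$, the probability that $\Pi$ has a supported model tends to $\sqrt{1-\rho}$. In particular, this limit tends to one as $c\to\infty$.*

## Discussion

We have located the consistency threshold in the model of Zhao and Lin for all $k\ge3$ and computed the limiting probability on both sides of it. For $k\ge4$, the threshold is reached when the expected number of vicious circles in a planted model diverges. For $k=3$, that number is still finite at the threshold, and the derivation of the model stalls after a constant fraction of its atoms. This explains the different behavior in Corollary 1.

The hard instances reported by Zhao and Lin for $k=3$ lie around density $5$, inside $(c_0,c_*)$. Our results make no claim about running times. They also leave open the limit at exactly $c=c_*$ for $k=3$. Finally, the proofs use fair signs, which give the exact identity $M_1=1$, so biased signs would require further work.

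## Appendix: Proofs of results

Constants may depend on $k,c,t,h,L$, and $\eta$ denotes a positive constant independent of $n$ and $L$. Besides the Chernoff–Hoeffding bounds, we use two standard facts.

*Bounded differences* (McDiarmid 1989). Suppose a function of $m$ independent variables changes by at most $2$ when one variable changes. Then it deviates from its mean by at least $x$ with probability at most $2e^{-x^2/(2m)}$.

*Local limit theorem.* Let $\mathbb Z^D$-valued vectors $\zeta^{(n)}$ have bounded third moments and converge in law to $\zeta$. Suppose the differences of points in the support of $\zeta$ generate $\mathbb Z^D$. Then the sum $S_n$ of $n$ independent copies of $\zeta^{(n)}$ satisfies

$$\sup_x\big|n^{D/2}\,\mathbb P(S_n=x)-\phi\big((x-\mathbb ES_n)/\sqrt n\big)\big|\to0,$$

where $\phi$ is the centered Gaussian density with the covariance of $\zeta$. See Spitzer (1976, §7) for a fixed law. The same Fourier inversion applies here, since the characteristic functions converge uniformly and have uniform second-order expansions at zero.

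**Proof of Proposition 1.** Let $G(s)=e^{-\lambda s^r}-e^{-\lambda}-1+s$. Then $G(0)<0=G(1)$ and $G'=1-\gamma$, where $\gamma(s)=r\lambda s^{r-1}e^{-\lambda s^r}$. The ratio defining $\Theta$ tends to $\rho/2$ as $s\to1$. Hence $\Theta<1$ iff $\rho<2$ and $G<0$ on $[0,1)$. Also, $\Theta>1$ iff $G$ takes a positive value. Since $e^{-\lambda s^r}>1-\lambda s^2$ on $(0,1)$, we have

$$G(2e^{-\lambda})>e^{-\lambda}(1-4\lambda e^{-\lambda})\qquad\text{for }\lambda\ge1. \tag{5}$$

Let $r\ge3$. The smaller root $\lambda_*$ of $r\lambda e^{-\lambda}=1$ is below $2/3$, because $2e^{-2/3}>1$. We distinguish four ranges.

- For $\lambda<\lambda_*$, the function $\gamma$ increases on $[0,1]$. So $G'\ge1-\rho/2>0$ and $\Theta<1$.
- For $\lambda_*<\lambda\le1$, we have $\Theta\ge\rho/2>1$.
- For $1\le\lambda\le3$, we have $G(1/2)\ge e^{-\lambda/8}-e^{-\lambda}-1/2$. This expression first increases and then decreases in $\lambda$, and it is positive at both ends.
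- For $\lambda\ge3$, the right side of (5) is positive.

The claim on $\rho$ follows because $\rho$ increases for $\lambda\le1$.

Let $r=2$, so that $\rho\le4/e<2$. The function $\gamma$ increases to its maximum $\sqrt{2\lambda/e}$ at $s=1/\sqrt{2\lambda}$ and then decreases. For $\lambda\le e/2$, the function $G$ is therefore strictly increasing, and $\Theta<1$.

For $\lambda>e/2$, the function $G$ increases up to a point $s_1$, then decreases, and then increases to $G(1)=0$. So $\Theta-1$ has the sign of $G(s_1)$. Put $u=\lambda s_1^2\in(0,1/2)$. From $\gamma(s_1)=1$ we get $s_1=2ue^{-u}$ and $\lambda=\lambda(u)=e^{2u}/(4u)$. The latter is a decreasing bijection onto $(e/2,\infty)$. Now $G(s_1)$ has the sign of

$$H(u)=\lambda(u)+\ln\big((1+2u)e^{-u}-1\big),$$

whose derivative is

$$H'(u)=(1-2u)\Big(\frac1{1+2u-e^u}-\frac{\lambda(u)}u\Big).$$

The product $\lambda(u)\cdot(1+2u-e^u)/u$ has positive decreasing factors. Hence $H'$ changes sign at most once, from negative to positive. Since $H(0^+)=\infty$ and $H(1/2)<0$, the function $H$ has exactly one zero, with positive values before it and negative values after it. This gives $c_*$.

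Finally, $\rho=4\lambda e^{-\lambda}>1$ for $c_0<c\le4$ by monotonicity. For $4\le c\le c_*$ it follows from (5), because $G\le0$ there. ∎

**Proof of Proposition 2.** The atoms of a vicious circle form a set $X\subseteq\Gamma(X)$, which gives the first claim.

Below we use the following consequence of Definition 2. Suppose $T$ and $T'$ differ on the tail of exactly one arc into $b$. Then that arc is sensitive in $T$ iff it is sensitive in $T'$. It is so iff $b$ has a firing rule in exactly one of $T$ and $T'$.

1. Suppose $T$ is not stable. Then $X=\Gamma(X)$ for some $X$ with $1\le|X|\le L$. Every atom of $X$ has a firing rule, and each such rule supplies an arc from $X$. By sparsity, each atom of $X$ has exactly one incoming arc from $X$, and hence exactly one firing rule. These arcs are positive and sensitive. Following them backwards gives a vicious circle of length at most $L$.

2. Let $T$ be supported and have no vicious circle of length at most $L$. Let $C$ be bad in $T$, with wake $D$. By sparsity, each atom of $D$ receives exactly one arc from $D$, and that arc is sensitive. Each other atom receives at most one arc from $D$, and that arc is not sensitive. So $T'=T\triangle D$ is supported. The root of $C$ is false in $T'$, so $C$ is no longer bad.

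   Let $C'\neq C$ be bad in $T'$. Let $D'$ be its set of atoms in case 1 of Definition 3, and its wake otherwise. The sets $D$ and $D'$ are disjoint, and no atom receives arcs from both. Otherwise, at most $2L+1$ atoms would span a connected graph with two cycles. So the values on $D'$ and the sensitivity of all arcs with tail in $D'$ are the same in $T$ and $T'$. Thus $C'$ was bad in $T$ for the same reason.

   The flip therefore reduces the number of bad cycles and creates no vicious circle of length at most $L$. Repeating it from a stable model gives an $L$-canonical model.

3. Let $T,T'$ be supported, with $D=T\triangle T'$ and $1\le|D|\le L$. Each atom of $D$ receives an arc from $D$. By sparsity this arc is unique, and hence sensitive in both models. Each other atom receives at most one arc from $D$, which cannot be sensitive. So $D$ contains a cycle that is sensitive in both models, with wake inside $D$. It is bad in the model in which its root is true. ∎

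**Proof of Proposition 3.** The map $g$ is increasing and strictly concave on $[0,1]$, with $g(0)=0$, $g'(0)=\rho$ and $g(1)<1$. For $\rho>1$, it therefore has a unique positive fixed point $\delta_*$. This point attracts all of $(0,1]$ and satisfies $g'(\delta_*)<1$.

Two conditionally independent evaluations from depth $h$ disagree at the root with probability $\delta_h=2\,\mathbb E[Y^{(h)}(1-Y^{(h)})]$. One level higher, a rule fires in a given evaluation with probability $2^{-r}$, and in both with probability $2^{-r}(1-\delta_h)^r$. The head is then false in both with probability $e^{-2\lambda+\lambda(1-\delta_h)^r}$. So $\delta_{h+1}=g(\delta_h)$, and $\delta_0>0$ gives $\delta_h\to\delta_*$. Finally,

$$\rho_2=cr\,e^{-2\lambda+\lambda(1-\delta_*)^r}\big((1-\delta_*)/2\big)^{r-1}=g'(\delta_*).\qquad∎$$

**Proof of Proposition 4.** We use the Poisson formula $\mathbb E\prod_C f(C)=\exp\int(f-1)\,d\nu$, restricted to lengths at most $L$. The parity of a cycle is fair and independent of $P_C$, and $\int_{|C|=\ell}P_C^j\,d\nu=\rho_j^\ell/\ell$. Expanding $(1\pm P_C)^t$ gives (2). A cycle has no negative arc with probability $2^{-\ell}$, and $\int_{|C|=\ell}Q_{C,L}\,d\nu=\rho^\ell q_{\ell,L}/\ell$. This gives (3).

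Let $1<\rho<2$. The sums $\sum P_C^2$, $\sum Q_C$ and $\sum_{C\text{ positive}}P_C$ have finite means, since $\rho_2$, $\rho q$ and $\rho/2$ are below one. The sums $\sum_{|C|=\ell}(z(C)-1)$ are independent and centered, with summable variances $\rho_2^\ell/\ell$. So $\sum(w(C)-1)$, grouped by length, converges almost surely. Also $\sum(w(C)-1)^2\le\sum P_C^2<\infty$. Hence the product $W$ converges.

Next, $W_L$ lies between $\prod_{|C|\le L}w(C)$ and this product times $\exp\sum_C(Q_C-Q_{C,L})$. The exponent tends to zero by dominated convergence, so $W_L\to W$ almost surely. Since $W_L\le Z_L$ and (2) is bounded in $L$ for every $t$, the convergence holds in all moments. Letting $L\to\infty$ in (3) gives $\mathbb EW=\omega$. ∎

For Proposition 5, we need the recursion for $t$ models. A *type* is a vector in $\{0,1\}^t$. For a distribution $\mu$ on types, let $\tilde\mu(\sigma)=(\mu(\sigma)+\mu(\bar\sigma))/2$, where $\bar\sigma$ is the complement of $\sigma$. Let $F(\mu)$ be the law of the coordinatewise disjunction of $\mathrm{Poisson}(c)$ conjunctions, each of $r$ independent vectors with law $\tilde\mu$. Let $\mu_t$ be the law of $t$ bits that, given $Y$, are independent with mean $Y$. It is a fixed point of $F$, by the recursion in the rule tree.

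**Lemma 1.** *Let $t$ be admissible. Then $\mu_t$ has full support. It is the only fixed point of $F$ under which any two coordinates differ with positive probability. On the affine space of distributions,*

$$\det(\mathrm{Id}-F'(\mu_t))=\prod_{j\ge2\text{ even}}(1-\rho_j)^{\binom tj}.$$

**Proof of Lemma 1.** For $t=1$, the map $F$ is constant. So let $t\ge2$ and $\rho>1$. Proposition 3 gives $\mathbb P(0<Y<1)>0$, and hence full support.

For $I\subseteq\{1,\dots,t\}$, let $f_I$ be the $\mu$-probability that all coordinates in $I$ are zero. The $f_I$ with $I\ne\emptyset$ are affine coordinates for $\mu$. For $I\neq\emptyset$, let $\alpha_I$ be the probability that the coordinates in $I$ agree. Inclusion–exclusion gives

$$\alpha_I=f_I+\sum_{J\subseteq I}(-1)^{|J|}f_J,\qquad f_I(F(\mu))=\exp\Big(\lambda\sum_{\emptyset\ne J\subseteq I}(-1)^{|J|}\alpha_J^r\Big).$$

For odd $|I|$, the last expression depends only on the $f_J$ with $J\subsetneq I$. For even $|I|$, it has the form $A\exp(\lambda(2f_I+B)^r)$, where $A>0$ and $B$ depend only on those $f_J$. So the Jacobian is triangular. At a fixed point, its diagonal entry is zero for odd $|I|$ and $2r\lambda f_I\alpha_I^{r-1}$ for even $|I|$. At $\mu_t$, the latter equals $\rho_{|I|}$. This proves the determinant formula.

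For uniqueness, we use induction on $|I|$. Singletons have $f_I=e^{-\lambda}$. The disagreement probability of a pair is a positive fixed point of $g$, so it is $\delta_*$. For odd $|I|$, the value $f_I$ is determined by smaller sets.

For even $|I|\ge4$, it is a fixed point of $x\mapsto A\exp(\lambda(2x+B)^r)$, which is convex where $2x+B\ge0$. The derivative at this fixed point is at most $\rho_2<1$, because $f_I$ and $\alpha_I$ are at most their values on a pair. A convex function has at most one fixed point with derivative below one. ∎

**Proof of Proposition 5.** A tuple $\mathbf T$ assigns a type to every atom and literal. Let $\mu$ be the empirical distribution of the types of atoms. There are $2n\tilde\mu(\sigma)$ literals of type $\sigma$.

The *skeleton* $S$ of $(\Pi,\mathbf T)$ records the head of each rule and the types in its slots. For fixed $\mathbf T$, its law $\mathbb S_\mu$ depends only on $\mu$. The rules are independent, and the heads are uniform and independent of the slot types. The slot types of a rule have law $\tilde\mu^{\otimes r}$ up to an error $O(1/n)$.

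The skeleton determines which rules fire in each coordinate. It thus determines the tuple $\mathbf T(S)$ of the sets of their heads. All $T_i$ are supported iff $\mathbf T(S)=\mathbf T$. Summing over $\mathbf T$ gives

$$M_t=\sum_{\mu}\mathbb S_\mu\big(\mathbf T(S)\text{ has empirical distribution }\mu\big), \tag{6}$$

where $\mu$ ranges over the distributions of far tuples. Under $\mathbb P_t$ and given $S$, the bodies are independent, each uniform among those with the prescribed types.

For $t=1$, the slot types are independent fair bits for every $\mu$, so $M_1=1$. Under $\mathbb P_1$, the heads, these bits and the lists of body atoms are all independent and uniform.

*Typical skeletons.* The *degree* of an atom is the number of rules it heads. Its *profile* is the list of the slot types of these rules. Call $S$ *typical* for $\mu$ if

- all degrees are at most $\log^2n$, and
- the number of atoms of each degree, of each profile, and of each type in $\mathbf T(S)$ is within $n^{2/3}$ of its mean.

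There are $e^{O(\log^2n)}$ relevant profiles. By bounded differences and the binomial tail bound for degrees, typicality fails with probability smaller than any power of $1/n$, uniformly in $\mu$. Since (6) has polynomially many terms, atypical skeletons contribute $o(1)$ to it.

A typical skeleton counted in (6) forces $|F(\mu)-\mu|=O(n^{-1/3})$. The relative distance $\delta>n^{-1/4}$ of any two coordinates then satisfies $|g(\delta)-\delta|=O(n^{-1/3})$. For $\rho<1$, this is impossible for large $n$, because $g(\delta)\le\rho\delta$. So $M_2\to0$.

For $\rho>1$, it forces $\delta\to\delta_*$. By compactness and Lemma 1, we get $\mu\to\mu_t$. As $\mathrm{Id}-F'(\mu_t)$ is invertible, we have $|F(\mu)-\mu|\ge\eta|\mu-\mu_t|$ near $\mu_t$. So we may restrict (6) to the window $|\mu-\mu_t|=O(n^{-1/3})$, in which all tuples are far.

*Evaluating the sum.* Give the atoms independent $\mathrm{Poisson}(c)$ degrees $K_b$. Conditioning on $\sum K_b=m$ recovers the law of the profiles. Put $D=2^t$, and let $\zeta_b\in\mathbb Z^D$ consist of $K_b$ and the indicators that $b$ has type $\tau$ in $\mathbf T(S)$, for $\tau\ne0$.

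In the limit, $\zeta_b$ takes the values $(0,0)$, $(1,0)$ and $(1,\mathbf e_\tau)$, for every unit vector $\mathbf e_\tau$, with positive probability. So the local limit theorem applies. For $\mu=\mu_t+y/\sqrt n$ with bounded $y$, the term in (6) is

$$\frac{\mathbb P(\sum\zeta_b=(m,n\mu))}{\mathbb P(\sum K_b=m)}=n^{-(D-1)/2}\Big(\psi\big((\mathrm{Id}-F'(\mu_t))y\big)+o(1)\Big).$$

Here we omit the coordinate $\tau=0$ of $\mu$, and $\psi$ is a centered Gaussian density on $\mathbb R^{D-1}$.

Throughout the window, the term is also $O(n^{-(D-1)/2}e^{-\eta|y|^2})$. To see this, split the atoms into two halves. The type counts of one half must deviate from their mean by $\Omega(\sqrt n|y|)-O(1)$, which Hoeffding's inequality controls. The other half must then hit a prescribed point, which has probability $O(n^{-D/2})$. The denominator is of order $n^{-1/2}$.

The sum (6) is therefore a dominated Riemann sum. Its limit is $1/|\det(\mathrm{Id}-F'(\mu_t))|$, and Lemma 1 finishes the proof. ∎

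This proof shows that, for admissible $t$, the skeleton is typical with $\mathbb P_t$-probability $1-o(1)$. Uniformly over such skeletons:

- **(T1)** We have $\mu\to\mu_t$, so there are $\Omega(n)$ literals of each type.
- **(T2)** A profile with $j$ rules and slot types $\sigma_1,\dots,\sigma_{jr}$ has frequency $e^{-c}\frac{c^j}{j!}\prod_i\tilde\mu_t(\sigma_i)+o(1)$.
- **(T3)** We have $\sum_b\deg(b)^j=O(n)$ for each fixed $j$.

By (T3), the convergence in (T2) extends to averages of functions of the profile that are polynomially bounded in the degree.

**Proof of Proposition 6.** Under $\mathbb P_t$, we condition on typicality.

*Small subgraphs.* A fixed directed multigraph with $v$ vertices and $x$ arcs has $O(n^{v-x})$ expected copies. Indeed, (T3) gives $O(n^v)$ choices of atoms and incoming slots. By (T1), these slots receive the required atoms with probability $O(n^{-x})$. The same bound holds under $\mathbb P$.

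This proves $L$-sparsity. It also bounds the expected number of atoms within undirected distance $2L$ of cycles of length at most $L$. So the total size of their $L$-surroundings is tight. With probability $1-o(1)$, these surroundings are disjoint and unicyclic as undirected graphs.

*Counting surroundings.* Fix a unicyclic $L$-surrounding $H$ of a cycle of length $\ell$. Suppose it has $y$ rules, and hence $ry$ atoms. Let $i$ of the atoms be inner, and let $j$ lie in $B_{L-1}$. A *copy* of $H$ is an injective placement of its atoms and rules in $\Pi$ such that

- heads, slots and signs are respected,
- the inner atoms head no other rules, and
- the atoms of $B_{L-1}$ occur in no other bodies.

Under $\mathbb P$, the expected number of copies is asymptotic to

$$n^{ry}\,m^y\,\big(n(2n)^r\big)^{-y}e^{-ci-crj}\ \longrightarrow\ \kappa(H):=\lambda^ye^{-ci-crj}.$$

The root must be the least atom of the cycle, which contributes a factor $1/\ell$ by symmetry. So the mean number of cycles with surrounding $H$ tends to $\kappa(H)/(\ell\,|\mathrm{Aut}\,H|)$. By Definition 4, this is the $\nu$-measure of the programs with $L$-surrounding $H$.

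Under $\mathbb P_t$, prescribe in addition a type $\tau_a$ for each atom of $H$. There is no copy unless each inner atom has the type computed by its rules. If it does, the expected number of copies is asymptotically the product of the following factors.

- An inner atom with $x$ rules can be placed, with its rules, in $ne^{-c}c^x\prod\tilde\mu_t(\sigma)$ ways by (T2). The product ranges over the slots of these rules.
- A leaf $a$ can be placed in $n\mu_t(\tau_a)$ ways.
- A slot of type $\sigma$ receives its literal with probability $1/(2n\tilde\mu_t(\sigma))$.
- There are about $crn\tilde\mu_t(\sigma)$ other slots of type $\sigma$. So each literal has $cr/2$ expected occurrences in them, and $B_{L-1}$ is avoided with probability $e^{-crj}$.

The factors $\tilde\mu_t(\sigma)$ cancel, leaving

$$\kappa(H)\prod_{a\text{ leaf}}\mu_t(\tau_a). \tag{7}$$

The factors for the root and the automorphisms are as before.

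For several disjoint copies, these expressions multiply. Overlapping surroundings of distinct cycles contribute $O(1/n)$ by the subgraph bound. So all joint factorial moments converge to those of independent Poisson variables. With tightness, this gives convergence of the whole multiset of surroundings, under $\mathbb P$ and, with types, under $\mathbb P_t$. In particular, item 1 holds.

*Identifying the weights.* In $\xi$, given $H$, the leaves carry independent rule trees. Hence the product in (7) is the probability of the prescribed types when each leaf $a$ draws $t$ independent bits with mean $Y_a$. Given the infinite program, the $t$ coordinates are independent.

Summing (7) over all consistent types therefore gives the intensity $z^t\,d\nu$, projected to $L$-surroundings. Whether the cycle is bad can be read from its $L$-surrounding with types. Summing over the types for which it is bad in no coordinate gives $w_L^t\,d\nu$.

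Let all integrals range over lengths at most $L$. In the limit, there is no bad cycle with probability $\exp(-\int(z^t-w_L^t)\,d\nu)$. Independently, the other cycles form a Poisson process with intensity $w_L^t\,d\nu$. Its law has density $W_L^t\exp(-\int(w_L^t-1)\,d\nu)$ with respect to the process with intensity $\nu$. Multiplying gives item 2, since $\mathbb EZ_L^t=\exp\int(z^t-1)\,d\nu$.

For $t=1$, vicious circles of length $\ell$ have total intensity $2^{-\ell}\rho^\ell/\ell$. This gives item 3. ∎

**Proof of Proposition 7.** By symmetry, it suffices to treat $T_1$. Fix a typical skeleton. For $D\subseteq V$, let $\Delta(D)$ be the set of atoms with a firing rule in exactly one of $T_1$ and $T_1\triangle D$. Then $T_1\triangle D$ is supported iff $\Delta(D)=D$.

Let $D$ contain $d_\tau$ atoms of type $\tau$, with total size $d\le n^{3/4}$. The law of $\Delta(D)$ depends only on the numbers $d_\tau$. So, summing over all $D'$ with the same numbers,

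$$\sum_{D'}\mathbb P(\Delta(D')=D')=\sum_{D'}\mathbb P(\Delta(D)=D')\le\mathbb P(|\Delta(D)|=d). \tag{8}$$

The events $b\in\Delta(D)$ are independent, because they concern disjoint sets of rules.

A slot of type $\sigma$ holds an atom of $D$ with probability $(1+o(1))(d_\sigma+d_{\bar\sigma})/(2n\tilde\mu_t(\sigma))$. Whether a slot is sensitive in $T_1$ depends only on the types of the other slots with the same head. By (T2) and (T3), the number of sensitive slots of type $\sigma$ is

$$(1+o(1))\,crn\,\tilde\mu_t(\sigma)\,2^{1-r}e^{-\lambda}=(1+o(1))\,\rho n\,\tilde\mu_t(\sigma).$$

If exactly one slot with head $b$ holds an atom of $D$, then $b\in\Delta(D)$ iff that slot is sensitive. The total error from pairs of such slots is $O(\sum_b\deg(b)^2d^2/n^2)=o(d)$. Hence

$$\mathbb E|\Delta(D)|=\frac\rho2\sum_\sigma(d_\sigma+d_{\bar\sigma})+o(d)=(\rho+o(1))\,d,$$

uniformly in $D$. As $\rho\ne1$, the Chernoff bound makes (8) at most $e^{-\eta d}$. So $T_1$ fails to be $L$-isolated with probability at most $\sum_{d>L}(d+1)^{2^t}e^{-\eta d}+o(1)$. ∎

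**Proof of Proposition 8.** Under $\mathbb P_1$, the lists of body atoms are uniform and independent of the skeleton.

*The case $\Theta<1$.* Fix a typical skeleton and a set $X$ of size $d\ge1$. The law of $\Gamma(X)$ depends only on $d$. As in (8), the expected number of fixed points of $\Gamma$ of size $d$ is $\mathbb P(|\Gamma(X)|=d)$.

Put $s=1-d/n$. A body meets $X$ with probability $\theta=1-s^r+O(d/n^2)$, and $\theta\le rd/n$. An atom with $j\ge1$ firing rules belongs to $\Gamma(X)$ with probability $\theta^j$, independently of the other atoms. By (T2), the empirical distribution of $j$ tends to $\mathrm{Poisson}(\lambda)$ in total variation. Therefore, uniformly for $1\le d\le n$,

$$\mathbb E|\Gamma(X)|=ne^{-\lambda}(e^{\lambda\theta}-1)+o(n\theta)=n(e^{-\lambda s^r}-e^{-\lambda})+o(d)\le(\Theta+o(1))\,d.$$

The Chernoff bound gives $\mathbb P(|\Gamma(X)|=d)\le e^{-\eta d}$. Summing over $d>L$ proves the claim.

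*The case $\Theta>1$.* Here we do not condition on typicality. Put $X_0=V$. Obtain $X_{j+1}$ by removing the least atom of $X_j\setminus\Gamma(X_j)$, or the least atom of $X_j$ if that difference is empty.

If $T_1$ is stable, Observation 1 shows that the difference is nonempty for all $j<n$. Monotonicity of $\Gamma$ then gives $\Gamma(X_j)\subseteq X_j$ by induction. So stability implies $|\Gamma(X_j)|\le n-j$ for all $j$.

The next atom to be removed depends only on the skeleton and on the slots occupied by the atoms already removed. Given this information, the remaining atoms are exchangeable in the bodies. Hence the skeleton and the slots occupied by the first $j$ removed atoms have the same joint law as for the fixed atoms $1,\dots,j$. In particular, $|\Gamma(X_j)|$ has the law of $|\Gamma(\{j+1,\dots,n\})|$.

Choose $s$ with $G(s)>0$, where $G$ is as in the proof of Proposition 1, and put $j=\lfloor sn\rfloor$. Then

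$$\mathbb E|\Gamma(\{j+1,\dots,n\})|=n(e^{-\lambda s^r}-e^{-\lambda})+O(1)=n-j+nG(s)+O(1).$$

This size is a function of $m$ independent triples of head, slot bits and body atoms. Changing one triple changes it by at most $2$. By bounded differences, it is at most $n-j$ with probability $e^{-\Omega(n)}$. ∎

**Proof of Theorems 1 and 2.**

*Above the threshold.* For $c>c_*$, apply (4) and Proposition 8.

*The critical densities.* By Proposition 2, equation (4) and Proposition 6, we have $\limsup_n\mathbb P(\Pi\text{ is consistent})\le\mathbb EW_L$ for every $L$. By (3), the right side tends to zero if $\rho=1$ or $\rho=2$. This settles $c=c_0$, and $c=c_*$ for $k\ge4$.

*The mean.* Let $c<c_*$. By (4), the expected number of stable models is $\mathbb P_1(T_1\text{ is stable})$. By Propositions 2, 6 and 8, it tends to $\exp(-\sum_\ell(\rho/2)^\ell/\ell)=1-\rho/2$.

*Reduction to canonical models.* From now on, let $c<c_*$ and $c\ne c_0$. If $\Pi$ is $L$-sparse, let $N_L$ be the number of its models that are both $L$-canonical and $L$-isolated. Otherwise, put $N_L=0$.

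Suppose $\Pi$ is $L$-sparse, all its supported models are $L$-isolated, and none has a fixed point of $\Gamma$ with more than $L$ atoms. Then Proposition 2 shows that $\Pi$ is consistent iff $N_L>0$. So (4) and Propositions 6–8 give

$$\lim_{L\to\infty}\limsup_{n\to\infty}\big|\mathbb P(\Pi\text{ is consistent})-\mathbb P(N_L>0)\big|=0. \tag{9}$$

Two models counted by $N_L$ differ on more than $L$ atoms, and hence on more than $n^{3/4}$. Write $(N)_t$ for the falling factorial. For admissible $t$ and bounded $\varphi=\varphi(\xi_h(\Pi))$, we thus have

$$\mathbb E[(N_L)_t\,\varphi]=M_t\;\mathbb E_t\big[\varphi\,\mathbf 1\{\Pi\text{ is $L$-sparse and all }T_i\text{ are $L$-canonical and $L$-isolated}\}\big]. \tag{10}$$

*The case $c<c_0$.* Here $\mathbb E(N_L)_2\le M_2\to0$, so $\mathbb P(N_L>0)=\mathbb EN_L+o(1)$. By (9), (10) and Propositions 6 and 7, the probability of consistency tends to $\lim_L\mathbb EW_L$. As $q=1$, this limit is $\exp(-\sum_\ell\rho^\ell/(2\ell))=\sqrt{1-\rho}$.

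*The case $c_0<c<c_*$.* By (2) and Proposition 5, we have $\lim_nM_t=\lim_L\mathbb EZ_L^t$. So (10) and Propositions 4, 6 and 7 yield, for all $t\ge0$ and $h\ge1$,

$$\lim_{L\to\infty}\limsup_{n\to\infty}\big|\mathbb E[(N_L)_t\,\varphi(\xi_h(\Pi))]-\mathbb E[W^t\varphi(\xi_h)]\big|=0. \tag{11}$$

Each $\xi_h$ has countably many possible values. By diagonalization, choose $L=L(n)\to\infty$ such that the differences in (9) and (11) tend to zero for all $t$, all $h$ and all indicators $\varphi$ of single values.

The variables $(N_{L(n)},(\xi_h(\Pi))_{h\ge1})$ are tight. Let $(N,(\xi_h)_{h\ge1})$ be any subsequential limit. We may include $\varphi=1$ in the diagonalization, so all moments of $N_{L(n)}$ are bounded and expectations pass to the limit.

Each $\xi_{h+1}$ determines $\xi_h$, and together they determine $W$. Hence, almost surely,

$$\mathbb E\big[(N)_t\mid(\xi_h)_{h\ge1}\big]=W^t\qquad\text{for all }t.$$

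A Poisson law is determined by its moments. So, conditionally on the $\xi_h$, the variable $N$ is Poisson with mean $W$. This holds for every subsequential limit, and therefore $\mathbb P(N_{L(n)}>0)\to1-\mathbb Ee^{-W}$. By the choice of $L(n)$, the probability of consistency has the same limit. It is positive because $\mathbb EW=\omega>0$. ∎

**Proof of Corollary 1.** The upper bound is Jensen's inequality. For the lower bound, use $\mathbb P(N>0)\ge(\mathbb EN)^2/\mathbb EN^2$ with $N$ as above. We have $\mathbb EN=\omega$ and $\mathbb EN^2=\omega+\mathbb EW^2$, and (2) gives $\mathbb EW^2\le(1-\rho_2)^{-1}$.

The quantities $\omega$ and $\rho_2=g'(\delta_*)$ are continuous in $c$ where $1<\rho<2$. For $k=3$, this range contains $c_*$, so the lower bound has a positive limit there. For $k\ge4$, we have $\omega\le1-\rho/2$, which tends to zero as $c\uparrow c_*$. ∎

**Proof of Proposition 9.** Delete case 1 from Definition 3. The proofs of items 2 and 3 of Proposition 2 then apply with "supported" in place of "stable". Proposition 6 holds with $w_L=1+P_C-Q_{C,L}$ for all even cycles. This gives

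$$\mathbb EW_L=\exp\Big(-\sum_{\ell\le L}\frac{\rho^\ell q_{\ell,L}}{2\ell}\Big)\ \longrightarrow\ \sqrt{1-\rho}.$$

Equation (9) now holds for the existence of a supported model, without any appeal to Proposition 8. The argument for the case $c<c_0$ then needs only $\rho<1$, and it proves the claim. ∎
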